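\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title{On a reciprocity formula for the theta number of powers of cycle graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\begin{abstract}
We prove a reciprocity formula which links Lov\'asz's theta numbers of the cycle powers $\overline{K_{k/d}}$ and $\overline{K_{k'/d'}}$ when $k'd-kd'=1$. It follows that $\vartheta(\overline{K_{k/d}})$ is computable in time polynomial in $\log k$, and that it is the value at $k/d$ of a primitive of an explicit infinite product. For every $N\geq 9$, we determine the exact minimal distance between two of these numbers with $k\leq N$. It is asymptotic to $2\pi^2/N^3$, while the known lower bound was $c^{-N^5}$. We also obtain optimal H\"older exponents and a uniform asymptotic expansion.
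\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph and $\overline G$ its complement. The {\em theta number} $\vartheta$ of Lov\'asz \cite{Lovasz} is defined by a semidefinite program, and satisfies
\[
\omega(G)\leq \vartheta(\overline G)\leq \chi(G).
\]
It can be approximated in polynomial time, and so it gives access to the chromatic number of perfect graphs \cite{GLS}.

For $k\geq 2d$, the {\em circular complete graph} $K_{k/d}$ is the Cayley graph of $\Z/k\Z$ with connection set $\{d,\dots,k-d\}$. Its complement is the $(d-1)^{\text{th}}$ power of the cycle $C_k$. The number
\[
\vartheta(x):=\vartheta(\overline{K_{k/d}})=k/\vartheta(K_{k/d})
\]
is a non decreasing function of the ratio $x=k/d\geq 2$, and we always write fractions in lowest terms. We have $\vartheta(k)=k$ for integers $k$. The case $d=2$ was settled in \cite{Lovasz} and the case $d=3$ was studied in \cite{Brimkov}. To state the general result, let $a_s:=\cos(2\pi\fl{sx}/k)$ and
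\[
L_x(z):=\prod_{s=1}^{d-1}\frac{\cos(2\pi z/k)-a_s}{1-a_s}.
\]

\begin{theorem}[Bachoc, P\^echer and Thi\'ery \cite{BPT}]\label{thm BPT}
For $x=k/d\geq 2$,
\begin{equation}\label{BPT formula}
\vartheta(x)=\frac kd\sum_{n=0}^{d-1}L_x(nx)=\int_0^kL_x(z)\,dz.
\end{equation}
\end{theorem}

The same function occurs in harmonic analysis. Indeed, $1/\vartheta(1/h)$ is the {\em Tur\'an constant} of the arc $[-h,h]$ of $\R/\Z$, that is, the largest mean of a continuous positive definite function supported on this arc and equal to $1$ at $0$. Ivanov, Gorbachev and Rudomazina \cite{IGR} computed it for rational $h$. Ivanov \cite{Ivanov} treated irrational $h$ and proved continuity in $h$ (we follow the account in \cite[Section 1.2]{Revesz}). More recently, de Boer, Buys and Zuiddam \cite{BBZ} proved continuity properties in $k/d$ for a whole class of graph parameters containing $\vartheta$, and Lee \cite{Lee} applied the polynomial $L_x$ to sign uncertainty principles.

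The length of formula \eqref{BPT formula} is exponential in the number of digits of $d$, and the formula says little about the variation of $\vartheta$ from one fraction to another. Our main result is an exact expression for this variation. We call $x=k/d$ and $x'=k'/d'$ {\em neighbours} if $2\leq x<x'$ and $k'd-kd'=1$. We let
\[
P(x):=\prod_{s=1}^{d-1}(2-2a_s),\qquad \ell(x):=L_x(1).
\]
The {\em double sine function} with periods $k,k'$ is defined for $0<\re z<k+k'$ by
\begin{equation}\label{def S}
\log S(z)=\int_0^\infty\Big(\frac{\sinh((2z-k-k')t)}{2\sinh (kt)\sinh (k't)}-\frac{2z-k-k'}{2kk't}\Big)\frac{dt}{t}.
\end{equation}

\begin{theorem}\label{thm reciprocity}
If $x=k/d<x'=k'/d'$ are neighbours, then
\begin{equation}\label{rec theta}
\vartheta(x')-\vartheta(x)=\frac{\ell(x)\sin(\pi/k)}{P(x')}\int_{-\infty}^{\infty}\frac{dy}{|S(k'/2-1+iy)|^2\cosh(\pi y/k')}.
\end{equation}
Moreover,
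\begin{equation}\label{rec P}
\frac{P(x')}{P(x)}=\frac{k'}{k}S(k+1)^2,\qquad
\frac{\ell(x')P(x')}{\ell(x)P(x)}=\frac{\sin(\pi/k)}{\sin(\pi/k')}S(k)S(k+2).
\end{equation}
\end{theorem}

At an integer, $P=\ell=1$. So Euclid's algorithm turns Theorem \ref{thm reciprocity} into a formula for $\vartheta(k/d)$ with $O(\log k)$ terms, and we obtain:

\begin{theorem}\label{thm fast}
The number $\vartheta(\overline{K_{k/d}})$ can be computed with error at most $2^{-m}$ in time polynomial in $m$ and $\log k$.
\end{theorem}

Letting the two neighbours tend to a common limit, we get a second formula, in which $k$ and $d$ appear only in the upper bound of an integral:

\begin{theorem}\label{thm integral}
For all $k\geq 2d$,
\begin{equation}\label{integral formula}
\vartheta(\overline{K_{k/d}})=2+\int_2^{k/d}\ \prod_{n=1}^\infty\frac{(nt)^4(\fl{nt}-1)(\fl{nt}+2)}{\fl{nt}^3(\fl{nt}+1)^3}\ dt,
\end{equation}
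where the product converges for almost every $t$.
\end{theorem}

The {\em circular chromatic number} $\chi_c(G)$ is the least $k/d$ such that $G$ has a homomorphism to $K_{k/d}$. The {\em circular clique number} is the largest $k/d$ such that $K_{k/d}$ has a homomorphism to $G$. A graph is {\em circular perfect} if these two numbers agree on all its induced subgraphs \cite{Zhu}. If such a graph has $N$ vertices and at least one edge, then $\vartheta(\overline G)=\vartheta(\chi_c(G))$ and the numerator of $\chi_c(G)$ is at most $N$. It is proved in \cite{BPT}, by algebraic number theory, that the numbers $\vartheta(k/d)$ with $k\leq N$ are at least $c^{-N^5}$ apart, so that $\chi_c(G)$ is computable in polynomial time. We know of no later improvement of this bound. Here we find the exact minimum:

\begin{theorem}\label{thm gap}
Let $N\geq 9$ and let $N_1$ be the largest odd integer not exceeding $N$. If $k/d$ and $k'/d'$ are distinct fractions, at least $2$, with $k,k'\leq N$, then
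\[
|\vartheta(\overline{K_{k/d}})-\vartheta(\overline{K_{k'/d'}})|\geq
\frac{1}{\cos\frac{\pi}{N_1-2}}-\frac{1}{\cos\frac{\pi}{N_1}}>\frac{2\pi^2}{N^3}.
\]
The first inequality is an equality exactly when $K_{k/d}$ and $K_{k'/d'}$ are the cycles of lengths $N_1-2$ and $N_1$.
\end{theorem}

\begin{corollary}
If $G$ is a circular perfect graph with $N\geq 9$ vertices, then any approximation of $\vartheta(\overline G)$ with error at most $\pi^2/N^3$ determines $\chi_c(G)$.
\end{corollary}

So $3\log_2N$ binary places are enough, instead of $O(N^5)$. Odd cycles, completed with isolated vertices, show that the constant $\pi^2$ is optimal. As in \cite{BPT}, the method gives the value of $\chi_c(G)$ and not a colouring.

The plan of the paper is the following. Section \ref{preliminaries} collects facts on fractions, on $S$ and on $L_x$. Theorems \ref{thm reciprocity} and \ref{thm fast} are proved in Section \ref{reciprocity}, Theorem \ref{thm integral} in Section \ref{integral}, and Theorem \ref{thm gap} in Section \ref{separating}. In Section \ref{asymptotic} we find the optimal H\"older exponents of $\vartheta$ and of its inverse (Theorem \ref{thm holder}), and the second term of $\vartheta(x)$ as $x\to\infty$ (Theorem \ref{thm asymptotic}).

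\section{Preliminaries}\label{preliminaries}

We write $e(z)=e^{2i\pi z}$. Unless otherwise stated, the constants implied by $O$ and $\ll$ are absolute.

The monotonicity of $\vartheta(x)$ holds because $\vartheta(\overline G)$ does not decrease along homomorphisms, and $K_{k/d}$ maps to $K_{k'/d'}$ when $k/d\leq k'/d'$ (see \cite[Section 2]{BPT}).

If $k/d<k'/d'$ are neighbours, then $k\geq 2$, $k'\geq 3$ and $k\neq k'$. Their {\em mediant} $(k+k')/(d+d')$ is a neighbour of both. Repeated insertion of mediants produces every fraction, and every pair of neighbours, of the interval $[k/d,k'/d']$. If $t=[b_0;b_1,b_2,\dots]\geq 2$ has convergents $x_i=k_i/d_i$, then $x_i$ and $x_{i+1}$ are neighbours, $x_i$ being the smaller one when $i$ is even. Moreover,
\begin{equation}\label{convergents}
b_{i+1}\leq k_{i+1}/k_i\leq b_{i+1}+1,\qquad k_i\geq f_i,
\end{equation}
where $(f_0,f_1,f_2,\dots)=(2,3,5,\dots)$ are the Fibonacci numbers. See \cite{Khinchin} for continued fractions.

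The function $S$ extends to a meromorphic function on the plane, which satisfies (see \cite{KK})
\begin{equation}\label{functional}
S(z)S(k+k'-z)=1,\qquad S(z)=2\sin\frac{\pi z}{k}\,S(z+k')=2\sin\frac{\pi z}{k'}\,S(z+k).
\end{equation}
It is positive on $(0,k+k')$. Letting $z\to 0$ in the last equality and using $S(k)S(k')=1$, we find $S(k)^2=k'/k$.

For $x=k/d$, let
\begin{align*}
Z_x&:=\{j\in\Z\ :\ |j-nx|<1\text{ for some }n\in\Z\}\\
&\phantom{:}=\{j\in\Z\ :\ jd\equiv s \bmod k\text{ for some }|s|<d\}.
\end{align*}
This set consists of $2d-1$ classes modulo $k$, namely those of $0$ and of $\pm\fl{sx}$ for $1\leq s<d$. It does not contain $\pm1$. The zeros of $L_x$ are simple, and they are the elements of $Z_x\setminus k\Z$.

We shall use two normalizations of $1/P$:
\[
\tau(x):=k^2/P(x),\qquad E(x):=d^2/P(x)=\tau(x)/x^2.
\]

\begin{proposition}\label{prop products}
For every rational $x\geq 2$,
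\begin{equation}\label{products}
\ell(x)=\prod_{\substack{n\geq 1\\ nx\notin\Z}}\Big(1-\frac1{\fl{nx}^2}\Big)\Big(1-\frac1{\ce{nx}^2}\Big),\qquad
E(x)=\prod_{n\geq1}\frac{(nx)^4}{\fl{nx}^2\ce{nx}^2}.
\end{equation}
In particular, $1-1/\fl x\leq \ell(x)\leq 1$.
\end{proposition}

\begin{proof}
Let $m_s=\fl{sx}$. Since $d=\prod_{s=1}^{d-1}2\sin(\pi s/d)$, we have
\[
\ell(x)=\prod_{s=1}^{d-1}\frac{\sin\frac{\pi(m_s-1)}k\sin\frac{\pi(m_s+1)}k}{\sin^2\frac{\pi m_s}k},\qquad
E(x)=\prod_{s=1}^{d-1}\frac{\sin^2\frac{\pi sx}k}{\sin^2\frac{\pi m_s}k}.
\]
By Euler's product, $\sin(\pi a/k)/\sin(\pi b/k)=\lim_{R\to\infty}\prod_{-R\leq j<R}(a+jk)/(b+jk)$. As $m_s+jk=\fl{(s+jd)x}$ and $\fl{-nx}=-\ce{nx}$, this gives \eqref{products}. Because $x\geq2$, the integers $\fl{nx},\ce{nx}$ in the first product are pairwise distinct. So $\ell(x)\geq\prod_{j\geq\fl x}(1-j^{-2})=1-1/\fl x$.
\end{proof}

\section{A reciprocity formula for the theta number of circular complete graphs}\label{reciprocity}

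Throughout this section, $x=k/d<x'=k'/d'$ are neighbours and
\[
\Delta:=\vartheta(x')-\vartheta(x).
\]
Let us outline the argument. We first express $L_{x'}/L_x$ in terms of $S$ (Lemma \ref{lemma quotient}). We then build a $k$-periodic function $Q$ with residue $\vartheta(x)$ at $0$, such that $Q(z-k')-Q(z)$ is a product (Lemma \ref{lemma Q}). Integrating $L_{x'}Q$ around a strip of width $k'$ gives \eqref{rec theta}. We end with two estimates, on which the rest of the paper relies, and with the algorithm.

Two of the ingredients have been used in other contexts. Bettin and Drappeau \cite{BD} proved reciprocity formulas for products of sines such as $P(x)$. Garoufalidis and Kashaev \cite{GK} evaluated Faddeev's quantum dilogarithm, a variant of $S$, for commensurable periods, and computed integrals of it by shifting contours.

\subsection{The quotient of the two polynomials}
Since $dk'\equiv 1\bmod k$ and $d'k\equiv-1\bmod k'$, we have
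\begin{equation}\label{zeros}
Z_x=\{sk':|s|<d\}+k\Z,\qquad Z_{x'}=\{sk:|s|<d'\}+k'\Z.
\end{equation}
This ordering of the zeros in an arithmetic progression is already exploited in \cite{BPT}. Let $\Pi_x(z):=2\sin(\pi z/k)P(x)L_x(z)$, and define $\Pi_{x'}$ in the same way. Writing each difference of cosines as a product of two sines, we get from \eqref{zeros}
\begin{equation}\label{Pi}
\Pi_x(z)=\pm\prod_{|s|<d}2\sin\frac{\pi(z+sk')}{k},\qquad
\Pi_{x'}(z)=\pm\prod_{|s|<d'}2\sin\frac{\pi(z+sk)}{k'}.
\end{equation}

\begin{lemma}\label{lemma quotient}
We have $\Pi_{x'}(z)/\Pi_x(z)=S(k+1+z)S(k+1-z)$.
\end{lemma}

\begin{proof}
We iterate \eqref{functional} and use the two congruences above:
\begin{align*}
\frac{S(z-1+k')}{S(z-1+2dk')}&=\prod_{s=1}^{2d-1}2\sin\frac{\pi(z-1+sk')}{k}=\pm\Pi_x(z),\\
\frac{S(z+1+k)}{S(z+1+2d'k)}&=\prod_{s=1}^{2d'-1}2\sin\frac{\pi(z+1+sk)}{k'}=\pm\Pi_{x'}(z).
\end{align*}
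The denominators on the left are equal, because $2dk'-2d'k=2$. Also $1/S(z-1+k')=S(k+1-z)$. So the identity holds up to a constant sign, and both sides are positive at $z=0$.
\end{proof}

The values $z=0$ and $z=1$ in Lemma \ref{lemma quotient} give the two formulas \eqref{rec P}.

\subsection{An auxiliary function}
We expand $L_x(z)=\sum_{|s|<d}\lambda_se(sz/k)$, where $\lambda_s=\lambda_{-s}$ is real, and we set
\[
Q(z):=\pi\sum_{|s|<d}\lambda_s\cot\frac{\pi(z-sk')}{k}.
\]
The poles of $Q$ are simple and belong to $Z_x$. By \eqref{BPT formula}, the residue at $0$ is $k\lambda_0=\vartheta(x)$.

For $\im u>0$ we have $\cot\pi u=-i(1+2\sum_{m\geq1}e(mu))$. Hence, for $\im z>0$,
\[
Q(z)=-i\pi\Big(1+2\sum_{m\geq1}L_x(mk')e(mz/k)\Big).
\]
By \eqref{zeros}, $L_x(mk')=0$ for $1\leq m<d$, while $L_x(dk')=L_x(1)$. Therefore
\begin{equation}\label{Q infinity}
Q(z)=-i\pi-2i\pi\big(\ell(x)+o(1)\big)e(dz/k)\qquad(\im z\to+\infty),
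\end{equation}
uniformly in $\re z$. The behaviour as $\im z\to-\infty$ follows from $Q(\bar z)=\overline{Q(z)}$.

\begin{lemma}\label{lemma Q}
There is a constant $\kappa$, with $|\kappa|=4\pi\ell(x)\sin(\pi/k)$, such that
\[
Q(z-k')-Q(z)=\frac{\kappa}{2\sin(\pi(z-1)/k)\,\Pi_x(z)}.
\]
\end{lemma}

\begin{proof}
The poles of the left hand side are simple and lie in $Z_x\cup(Z_x+k')=Z_x\cup(1+k\Z)$. So its product with $2\sin(\pi(z-1)/k)\Pi_x(z)$ is entire and $k$-periodic. As $|\im z|\to\infty$, the modulus of this product tends to $2\pi\ell(x)|e(-dk'/k)-1|=4\pi\ell(x)\sin(\pi/k)$, by \eqref{Pi} and \eqref{Q infinity}. Liouville's theorem shows that the product is constant.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm reciprocity}}

\begin{claim}
The only pole of $L_{x'}Q$ in the strip $|\re z|\leq k'/2$ is $z=0$.
\end{claim}

\begin{proof}
Let $j\in Z_x$ with $0<|j|\leq k'/2$. As $k'\geq3$, we have $|j|\leq k'-2$. Write $jd-nk=s$ with $|s|\leq d-1$. Then
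\[
k|jd'-nk'|=|k's-j|\leq k'(d-1)+k'-2<kd'.
\]
So $j\in Z_{x'}\setminus k'\Z$, and $L_{x'}(j)=0$.
\end{proof}

We integrate $L_{x'}Q$ along the rectangle with vertices $\pm k'/2\pm iY$. The result is $2i\pi\vartheta(x)$. On the horizontal sides, $L_{x'}$ grows like $e^{2\pi(d'-1)Y/k'}$, and $(d'-1)/k'<d/k$. So, by \eqref{Q infinity}, we may replace $Q$ by $-i\pi$ on the upper side and by $i\pi$ on the lower side, with an error $o(1)$ as $Y\to\infty$. By \eqref{BPT formula}, each of these sides then contributes $i\pi\vartheta(x')$. As $L_{x'}$ has period $k'$, the vertical sides can be combined, and we obtain
\[
\Delta=\frac1{2\pi}\int_{-\infty}^\infty H(k'/2+iy)\,dy,\qquad H(z):=L_{x'}(z)\big(Q(z-k')-Q(z)\big).
\]
Lemmas \ref{lemma quotient} and \ref{lemma Q}, together with \eqref{functional}, give
\[
H(z)=\frac{\kappa\, S(k+1+z)S(k+1-z)}{4P(x')\sin\frac{\pi z}{k'}\sin\frac{\pi(z-1)}k}
=\frac{\kappa}{2P(x')\sin\frac{\pi z}{k'}\,S(z-1)S(k'-1-z)}.
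\]
For $z=k'/2+iy$, the last denominator equals $2P(x')\cosh(\pi y/k')|S(k'/2-1+iy)|^2$, which is positive. Since $\Delta\geq0$, we must have $\kappa=|\kappa|$, and \eqref{rec theta} follows. \qed

\subsection{Two estimates}
We let $\Lambda(u):=\coth u-1/u$. For $u>0$, we have $0\leq\Lambda(u)\leq\min(1,u)$ and $\Lambda(u)\geq1-1/u$. We also let
\[
\gamma(k):=e^{-2/k}\,\frac{\sin(\pi/k)}{\pi/k}.
\]
This quantity increases to $1$, and $\gamma(2)>0.23$, $\gamma(3)>0.42$, $\gamma(5)>0.62$.

\begin{lemma}\label{lemma Delta}
We have
\[
\gamma(k)\ \leq\ \frac{kk'\Delta}{\ell(x)\tau(x')}\ \leq\ e^{O(1/k')}\max(1,k/k')^{2/k'}.
\]
\end{lemma}

\begin{proof}
By \eqref{functional}, $S(k'/2+iy)S(k'/2-iy)=2\cosh(\pi y/k')$. So \eqref{def S} gives, for $|\im y|<k'/2-1$,
\begin{equation}\label{def Omega}
\frac{2\cosh(\pi y/k')}{S(k'/2-1+iy)S(k'/2-1-iy)}=e^{\Omega(y)},
\end{equation}
where
\begin{gather*}
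\Omega(y):=2\int_0^\infty\Big(g(t)\cos(2yt)-\frac1{kk't^2}\Big)dt,\\
g(t):=\frac{\sinh t\,\cosh((k+1)t)}{t\sinh(kt)\sinh(k't)}=\frac{\sinh 2t}{2t}\cdot\frac{\coth(kt)+\tanh t}{\sinh(k't)}.
\end{gather*}
Let $\mu$ be the probability measure on $\R$ with density $\pi/(2k'\cosh^2(\pi y/k'))$. Formula \eqref{rec theta} becomes
\begin{equation}\label{average}
\frac{kk'\Delta}{\ell(x)\tau(x')}=\frac{\sin(\pi/k)}{\pi/k}\int e^{\Omega}\,d\mu.
\end{equation}

For the lower bound, we use the classical integral $\int\cos(2yt)\,d\mu(y)=k't/\sinh(k't)$ and the inequality $g(t)\geq1/(kt\sinh(k't))$. Tonelli's theorem applies to $\Omega(0)-\Omega(y)$, and we get
\[
\int\Omega\,d\mu=2\int_0^\infty\Big(\frac{k't\,g(t)}{\sinh(k't)}-\frac1{kk't^2}\Big)dt
\geq\frac2k\int_0^\infty\Big(\frac1{\sinh^2u}-\frac1{u^2}\Big)du=-\frac2k.
\]
Jensen's inequality concludes.

For the upper bound, we allow $y$ to be complex, with $|\im y|\leq k'/12$. Let $u=k't$, so that $t\leq u/3$ and $|\cos(2yt)|\leq\cosh(u/6)$. Then
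\[
|g(t)\cos(2yt)|\leq\frac{\varphi(u)}{u}\Big(\frac1{kt}+\Lambda(kt)+t\Big),\qquad
\varphi(u):=\frac{3(\sinh\frac{5u}6+\sinh\frac u2)}{4\sinh u}.
\]
The function $\varphi$ decays exponentially, and $\varphi\leq1$ by convexity of $\sinh$. So the term containing $1/(kt)$ is at most $1/(kk't^2)$, and
\begin{equation}\label{Omega upper}
\begin{split}
\re\Omega(y)&\leq\frac2{k'}\int_0^\infty\varphi(u)\Big(\min\Big(1,\frac{ku}{k'}\Big)+\frac u{k'}\Big)\frac{du}u\\
&\leq\frac2{k'}\log\max(1,k/k')+O(1/k').
\end{split}
\end{equation}
We insert this bound in \eqref{average}.
\end{proof}

\begin{lemma}\label{lemma tau}
Let $m=\min(k,k')$ and $M=\max(k,k')$. Then
\begin{equation}\label{tau order}
\log\frac{\tau(x)}{\tau(x')}=\frac2m\log\frac Mm+O\Big(\frac1m\Big).
\end{equation}
If $k>k'$, we also have
\begin{equation}\label{tau lower}
\tau(x)\geq\tau(x')\,(k'/k)^{2/(k-k')}.
\end{equation}
\end{lemma}

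\begin{proof}
By \eqref{rec P}, $\tau(x)/\tau(x')=S(k+1)^2/S(k)^2$. Hence
\begin{equation}\label{tau integral}
\log\frac{\tau(x)}{\tau(x')}=2\int_0^\infty\Big(\frac{\sinh t\,\cosh((k-k'+1)t)}{t\sinh(kt)\sinh(k't)}-\frac1{kk't^2}\Big)dt.
\end{equation}
For $t\geq1/m$, the first term is $O(e^{(2-2m)t})=O(e^{-mt})$, so this range contributes $O(1/m)$. For $t\leq1/m$, write $|k-k'+1|=M-c$ with $c=m\pm1$. The first term equals
\[
\frac{\sinh t}{t\sinh(mt)}\big(\coth(Mt)\cosh(ct)-\sinh(ct)\big)=\frac{\coth(Mt)}{mt}+O(1),
\]
because $mt\coth(Mt)\leq2$. So the integrand is $\Lambda(Mt)/(mt)+O(1)$, and integration over $(0,1/m)$ gives \eqref{tau order}.

Now assume that $r:=k-k'>0$. We have $t^{-1}\sinh t\,\cosh((r+1)t)\geq\sinh(rt)/(rt)$ and
\[
\frac{\sinh(rt)}{\sinh(kt)\sinh(k't)}=\coth(k't)-\coth(kt).
\]
So the integrand in \eqref{tau integral} is at least $(\Lambda(k't)-\Lambda(kt))/(rt)$. By Frullani's formula, the integral of this function is $r^{-1}\log(k'/k)$, which proves \eqref{tau lower}.
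\end{proof}

\subsection{The proof of Theorem \ref{thm fast}}
Let $N$ be the numerator of the given fraction, and let $x_0,\dots,x_n$ be its convergents, so that $n=O(\log N)$. We start from $\vartheta(x_0)=x_0$ and $P(x_0)=\ell(x_0)=1$, and we apply \eqref{rec P} and \eqref{average} to each pair of consecutive convergents. By Proposition \ref{prop products}, \eqref{tau order} and Lemma \ref{lemma Delta}, the logarithms of $P(x_i)$, of $\ell(x_i)$ and of the integrals $\int e^\Omega d\mu$ are $O(\log N)$. It is therefore enough to compute, for each pair, $\log S$ at $k$, $k+1$, $k+2$, and $\int e^\Omega d\mu$, with error $2^{-B}$, where $B$ is a large constant multiple of $m+\log N$.

We use the following quadrature rule. Let $f$ be holomorphic on the closed disc of radius $2|I|$ centered at the midpoint of a real interval $I$. By Hermite's formula, the polynomial which interpolates $f$ at $r$ equally spaced points of $I$ differs from $f$ on $I$ by $O((2/3)^r\sup|f|)$. Errors in the values of $f$ are amplified by a factor $2^{O(r)}$. So, if $|I|$ and $\sup|f|$ are at most $\exp(B^{O(1)})$, then $B^{O(1)}$ values of $f$, each with $B^{O(1)}$ digits, give $\int_If$ with any prescribed number $B^{O(1)}$ of digits.

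Consider first $\log S(z)$, where $\delta:=\min(\re z,k+k'-\re z)\geq1/2$ and $|\im z|=O(B\delta)$. For $|\arg t|\leq\pi/6$,
\[
\frac{\sinh((2z-k-k')t)}{t\sinh(kt)\sinh(k't)}\ll\frac{\exp(-2\delta\re t+2|\im z||\im t|)}{\min(1,|t|)^3}.
\]
So this term of \eqref{def S} is negligible beyond some $t_1=O(B/\delta)$, and the tail of the other term is explicit. For $t\leq 1/(k+k'+|z|)$, the whole integrand is bounded by a polynomial in $k$, $k'$ and $|z|$. So the range below some $t_0=2^{-O(B)}$ is negligible too. We cut $[t_0,t_1]$ into $O(B)$ intervals of the form $[t,5t/4]$, and the rule applies to each of them.

This covers the points $k$, $k+1$, $k+2$. Since $k'/2-1\geq k'/6$, it also covers $k'/2-1+ik'u$ for real $u=O(B)$, so we can evaluate $e^{\Omega(k'u)}$ by \eqref{def Omega}. Finally,
\[
\int e^\Omega d\mu=\frac\pi2\int_{-\infty}^\infty\frac{e^{\Omega(k'u)}}{\cosh^2(\pi u)}\,du.
\]
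By \eqref{Omega upper}, the integrand is holomorphic and $O(Ne^{-2\pi|\re u|})$ for $|\im u|\leq1/12$. We truncate at $|u|=O(B)$ and apply the rule on intervals of length $1/24$. \qed

\section{Another expression for $\vartheta(\overline{K_{k/d}})$}\label{integral}

This section proves Theorem \ref{thm integral}. We identify the limit of the slopes $\Delta/(x'-x)$ and we bound these slopes by an integrable function.

For irrational $t>2$, we define $\ell(t)$ and $E(t)$ by the products \eqref{products}. The integrand of \eqref{integral formula} is then $D(t):=\ell(t)E(t)$. Let $\psi(u)=\{u\}-1/2$ for $u\notin\Z$, and $\psi(u)=0$ for $u\in\Z$. For every real $t\geq2$, the logarithm of the $n^{\text{th}}$ factor of $E(t)$ is
\begin{equation}\label{log factor}
\frac{4\psi(nt)}{nt}+O\Big(\frac1{n^2t^2}\Big).
\end{equation}
For almost every $t$, we have $\sum_{n\leq M}\psi(nt)=O_t(M^{1/2})$, by Koksma's inequality and the discrepancy bounds for $(nt)$ \cite[Chapter 2]{KN}. So, almost everywhere, the product $D(t)$ converges and
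\begin{equation}\label{log D}
\log D(t)=\frac{4W(t)}{t}+O\Big(\frac1{t^2}\Big),\qquad W(t):=\sum_{n\geq1}\frac{\psi(nt)}n.
\end{equation}

\begin{lemma}\label{lemma limit}
Let $t>2$ be irrational, with convergents $x_i$. If $W(t)$ converges, then $\ell(x_i)\to\ell(t)$ and $E(x_i)\to E(t)$.
\end{lemma}

\begin{proof}
Let $x_i=k/d$, so that $|t-x_i|<1/d^2$. For $1\leq n<d$, the numbers $nt$ and $nx_i$ lie strictly between the same two consecutive integers. The assertion on $\ell$ follows, since the factors with $n\geq d$ contribute $1+O(1/d)$.

The products of the first $d-1$ factors of $E(x_i)$ and of $E(t)$ have ratio $(x_i/t)^{4(d-1)}$, which tends to $1$. By \eqref{log factor}, it remains to show that $\sum_{n\geq d}\psi(nx_i)/n\to0$. The sums $\sum_{n\leq M}\psi(nx_i)$ are $d$-periodic in $M$. For $M<d$, they differ by at most $1$ from $\sum_{n\leq M}\psi(nt)$. Since $(nt)$ is equidistributed, they are $o(d)$ uniformly in $M$, and summation by parts concludes.
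\end{proof}

For $t=[b_0;b_1,b_2,\dots]$, we define two $1$-periodic functions:
\[
\Phi_+(t):=\prod_{i\text{ odd}}b_{i+1}^{2/f_i},\qquad \Phi_-(t):=\prod_{i\text{ even}}b_{i+1}^{2/f_i}.
\]

\begin{lemma}\label{lemma majorant}
Let $t>2$ be irrational. If $y=b_0$, or $y=[b_0;b_1,\dots,b_{n-1},b]$ with $1\leq b\leq b_n$, then
\begin{equation}\label{E bounds}
\Phi_-(t)^{-1}\ll E(y)\ll\Phi_+(t).
\end{equation}
Moreover, in an interval of length $1$, the sets $\{\Phi_+>\lambda\}$ and $\{\Phi_->\lambda\}$ have measure $O(\lambda^{-3/2})$ and $O(\lambda^{-1})$ respectively.
\end{lemma}

\begin{proof}
We have $E(b_0)=1$. In the other case, we apply \eqref{tau order} to the successive convergents of $y$. Using \eqref{convergents}, $\sum1/f_i<\infty$ and $1\leq y/b_0\leq3/2$, we get
\[
\log E(y)=\sum_{i=0}^{n-1}(-1)^{i+1}\frac{2\log b_{i+1}}{k_i}+O(1),
\]
where $b_n$ is to be replaced by $b$. (Alternating sums of this kind go back to Wilton \cite{Wilton}.) This implies \eqref{E bounds}.

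We now regard the $b_i$, $i\geq1$, as random variables on $(0,1)$. Given $b_1,\dots,b_i$, the probability that $b_{i+1}\geq j$ is $(d_i+d_{i-1})/(jd_i+d_{i-1})\leq2/j$. So, for $0\leq s\leq4/5$, the conditional expectation of $b_{i+1}^s$ is at most $1+2s/(1-s)\leq1+10s$.

Write $\Phi_\pm=X_\pm\Psi_\pm$, with $X_+=b_2^{2/3}$ and $X_-=b_1$. The exponents in $\Psi_\pm^2$ are among the numbers $4/f_i$, $i\geq2$, which are at most $4/5$ and have a finite sum. So the expectation of $\Psi_\pm^2$ given $b_1,b_2$ is $O(1)$. By Markov's inequality,
\[
\mathbb P(\Phi_\pm>\lambda)\ll\lambda^{-2}\,\mathbb E\big(\min(X_\pm,\lambda)^2\big).
\]
The result follows from $\mathbb P(X_+>v)\leq2v^{-3/2}$ and $\mathbb P(X_->v)\leq2v^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm integral}]
We extend $\vartheta$ to a non decreasing function on $[2,\infty)$. It is differentiable almost everywhere. Let $t$ be an irrational point where $\vartheta'(t)$ exists and $W(t)$ converges. For even $i$, we have $x_i<t<x_{i+1}$ and $k_i<k_{i+1}$. So Lemmas \ref{lemma Delta} and \ref{lemma limit} give
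\[
\frac{\vartheta(x_{i+1})-\vartheta(x_i)}{x_{i+1}-x_i}=e^{O(1/k_i)}\,\frac{x_{i+1}}{x_i}\,\ell(x_i)E(x_{i+1})\longrightarrow D(t).
\]
Hence $\vartheta'=D$ almost everywhere.

Starting from the integers, we perform $r$ rounds of insertion of mediants. Let $\vartheta_r$ be the piecewise linear function which interpolates $\vartheta$ at the resulting points. An irrational $t$ lies between two consecutive points $x<x'$. They are neighbours, they have the form considered in Lemma \ref{lemma majorant}, and they tend to $t$ as $r\to\infty$. So $\vartheta_r'\to\vartheta'$ almost everywhere. By Lemma \ref{lemma Delta}, \eqref{tau order} and \eqref{E bounds},
\[
0\leq\vartheta_r'(t)=dd'\Delta\ll\frac{\max(\tau(x),\tau(x'))}{xx'}\ll\max(E(x),E(x'))\ll\Phi_+(t),
\]
and $\Phi_+$ is locally integrable by Lemma \ref{lemma majorant}. For a given rational $y\geq 2$ and all large $r$, we have $\vartheta(y)=2+\int_2^y\vartheta_r'$. Dominated convergence gives \eqref{integral formula}.
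\end{proof}

From now on, $\vartheta(x)=2+\int_2^xD$ for every real $x\geq2$. Lemma \ref{lemma limit} and \eqref{E bounds} show that, almost everywhere,
\begin{equation}\label{D bounds}
\Phi_-^{-1}\ll D\ll\Phi_+.
\end{equation}

\section{The minimal distance between the $\vartheta(\overline{K_{k/d}})$}\label{separating}

In this section we prove Theorem \ref{thm gap}. The tool is the following explicit bound.

\begin{lemma}\label{lemma chain}
Let $u<v$ be neighbours, with respective numerators $q$ and $p$. Let $x=k/d<x'=k'/d'$ be neighbours such that $[x,x']\subsetneq[u,v]$ and $k,k'\leq N$. Then
\[
\vartheta(x')-\vartheta(x)\geq\frac{\gamma(k)\,\ell(x)\,\tau(v)\,(p/N)^{2/q}}{N(N-\min(p,q))}.
\]
\end{lemma}

\begin{proof}
We show by induction on $n$ that every fraction $y\in(u,v]$ with numerator $n$ satisfies $\tau(y)\geq\tau(v)(p/n)^{2/q}$. This is clear for $y=v$. Otherwise, $y$ is the mediant of neighbours $y_-<y_+$ in $[u,v]$, whose numerators satisfy $n_-+n_+=n$ and $n_-\geq q$. Applying \eqref{tau lower} to $y<y_+$, we get
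\[
\tau(y)\geq\tau(y_+)(n_+/n)^{2/n_-}\geq\tau(y_+)(n_+/n)^{2/q},
\]
which completes the induction. In particular, $\tau(x')\geq\tau(v)(p/N)^{2/q}$.

One of $x,x'$ is the mediant of the other one and of a third fraction of $[u,v]$. So $|k-k'|\geq\min(p,q)$, and $kk'\leq N(N-\min(p,q))$. We conclude with Lemma \ref{lemma Delta}.
\end{proof}

For odd $p\geq3$, let $c_p$ be the fraction with numerator $p$ and denominator $(p-1)/2$. The corresponding circular complete graph is the cycle $C_p$, and
\begin{equation}\label{cycles}
\vartheta(c_p)=1+\sec(\pi/p),\qquad\tau(c_p)=4p\sin^2(\pi/p).
\end{equation}
The first formula is from \cite{Lovasz}. For the second one, note that $Z_{c_p}$ contains all classes modulo $p$ except $\pm1$, so that $P(c_p)=\prod_{j=2}^{p-2}2\sin(\pi j/p)=p/(4\sin^2(\pi/p))$.

\begin{proof}[Proof of Theorem \ref{thm gap}]
For even $N\geq6$, let
\[
\epsilon_N:=\sec\frac\pi{N-3}-\sec\frac\pi{N-1}.
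\]
The Taylor coefficients of $\sec$ are non negative. So $\epsilon_N$ is a power series in $1/(N-2)$ with non negative coefficients, whose first term is $2\pi^2/(N-2)^3$. Hence $(N-2)^3\epsilon_N$ decreases to $2\pi^2$. This proves the second inequality of the theorem. It also gives, after evaluation at $N=10$ and $N=20$,
\begin{equation}\label{epsilon}
(N-2)^3\epsilon_N<23.5\quad(N\geq10),\qquad(N-2)^3\epsilon_N<20.4\quad(N\geq20).
\end{equation}

For the first inequality, we may assume that $N=N_1+1\geq10$. By monotonicity, we may also assume that $x=k/d<x'=k'/d'$ are consecutive among the fractions with numerator at most $N$. Their inverses are consecutive in a Farey sequence, so $x$ and $x'$ are neighbours. We have to prove that $\Delta:=\vartheta(x')-\vartheta(x)>\epsilon_N$, unless $(x,x')=(c_{N-1},c_{N-3})$.

If $x=2$, then $x'=c_{N-1}$ and $\Delta=\sec(\pi/(N-1))-1$. Since $(1-\cos u)/u^2$ decreases on $(0,\pi)$,
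\[
\frac{\Delta+\epsilon_N}{\Delta}\leq\Big(\frac{N-1}{N-3}\Big)^2\sec\frac\pi{N-3}\leq\frac{81}{49}\sec\frac\pi7<2,
\]
as required.

If $x>2$, then $[x,x']$ is contained in an interval $[n,n+1]$ with $n\geq3$, or in an interval $[c_{p+2},c_p]$ with $3\leq p\leq N-3$. If it is the whole interval, then $\Delta=1$ or $\Delta=\epsilon_{p+3}$ by \eqref{cycles}. So $\Delta\geq\epsilon_N$, with equality only for $p=N-3$. The three claims below deal with proper subintervals.

\begin{claim}
If $[x,x']\subsetneq[n,n+1]$ with $n\geq3$, then $\Delta>\epsilon_N$.
\end{claim}

We have $\gamma(k)\ell(x)\geq0.4$. Indeed, either $k\geq5$ and $\ell(x)\geq2/3$, or $x\in\{3,4\}$ and $\ell(x)=1$. As $\tau(n+1)=(n+1)^2\geq16$, Lemma \ref{lemma chain} gives
\[
(N-2)^3\Delta\geq6.4\Big(\frac4N\Big)^{2/3}\frac{(N-2)^3}{N(N-3)}.
\]
The right hand side increases for $N\geq10$ and exceeds $25$ at $N=10$. The claim follows from \eqref{epsilon}.

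\begin{claim}
If $[x,x']\subsetneq[c_{p+2},c_p]$ and $N\geq20$, then $\Delta>\epsilon_N$.
\end{claim}

Here $k\geq5$ and $\ell(x)\geq1/2$, so $\gamma(k)\ell(x)\geq0.3$. By Lemma \ref{lemma chain} and \eqref{cycles},
\[
(N-2)^3\Delta\geq1.2\,p\sin^2\Big(\frac\pi p\Big)\Big(\frac pN\Big)^{2/(p+2)}\frac{(N-2)^3}{N(N-p)}.
\]
For $p=3$, the right hand side increases with $N$ and exceeds $21.6$ at $N=20$. For $p\geq5$, let $\lambda=N/p>1$. We have $N-2\geq0.9N$ and $p^2\sin^2(\pi/p)>8.6$. The minimum of $\lambda^{12/7}/(\lambda-1)$, attained at $\lambda=12/5$, exceeds $3.2$. So
\[
(N-2)^3\Delta\geq1.2\cdot0.9^3\cdot p^2\sin^2\Big(\frac\pi p\Big)\frac{\lambda^{12/7}}{\lambda-1}>24.
\]
In both cases, the claim follows from \eqref{epsilon}.

\begin{claim}
If $[x,x']\subsetneq[c_{p+2},c_p]$ and $N\leq18$, then $\Delta>\epsilon_N$.
\end{claim}

The mediant of $c_{p+2}$ and $c_p$ has numerator $2p+2\leq N$, so $p\leq7$ and $x\geq9/4$. We list all fractions of $[9/4,3)$ with numerator at most $18$, with the values given by \eqref{BPT formula}, rounded to four places. (To check them, one can use $\vartheta(x)=\sum_{j=0}^{k-1}L_x(j)$, in which at most seven terms are non zero.)
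\[
\begin{array}{c|cccccc}
x&9/4&16/7&7/3&12/5&17/7&5/2\\
\vartheta(x)&2.0642&2.0791&2.1099&2.1436&2.1608&2.2361\\ \hline
x&18/7&13/5&8/3&11/4&14/5&17/6\\
\vartheta(x)&2.2683&2.2877&2.3431&2.4082&2.4535&2.4875
\end{array}
\]
For the intervals in question, we read that $\Delta>0.1$ if $N=10$, that $\Delta>0.03$ if $N\in\{12,14\}$, and that $\Delta>0.01$ if $N\in\{16,18\}$. On the other hand, $\epsilon_{10}<0.046$, $\epsilon_{14}<\epsilon_{12}<0.022$ and $\epsilon_{18}<\epsilon_{16}<0.008$. This proves the last claim, and the theorem.
\end{proof}

\section{The local and asymptotic behaviour of $\vartheta(\overline{K_{k/d}})$}\label{asymptotic}

We first give the sharp quantitative form of the continuity of $\vartheta$ \cite{Ivanov} and of its strict monotonicity \cite{BPT}.

\begin{theorem}\label{thm holder}
For all real numbers $2\leq x<y\leq x+1$,
\begin{equation}\label{holder}
(y-x)^2\ll\vartheta(y)-\vartheta(x)\ll(y-x)^{1/3}.
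\end{equation}
For a fixed rational $x=k/d$ and $\delta\to0^+$, we have, with constants depending on $x$,
\[
\vartheta(x+\delta)-\vartheta(x)\asymp\delta^{1+2/k},\qquad
\vartheta(x)-\vartheta(x-\delta)\asymp\delta^{1-2/k}\quad(\text{if }x>2).
\]
In particular, the points $x=2$ and $x=3$ show that both exponents in \eqref{holder} are optimal.
\end{theorem}

\begin{proof}
Let $\delta=y-x$. By \eqref{D bounds} and Lemma \ref{lemma majorant},
\[
\int_x^yD\ll\int_0^\infty\min(\delta,\lambda^{-3/2})\,d\lambda\ll\delta^{1/3}.
\]
By the same lemma, $\Phi_-\ll1/\delta$ on at least half of $[x,y]$, so that $\int_x^yD\gg\delta^2$.

Now let $x=k/d$. By taking repeated mediants with $x$, we get neighbours $y_n>x$ of $x$, with numerators $\asymp n$ and $y_n-x\asymp1/n$. By \eqref{tau order}, $\tau(y_n)\asymp n^{-2/k}$. So Lemma \ref{lemma Delta} gives $\vartheta(y_n)-\vartheta(x)\asymp n^{-1-2/k}$.

If $x>2$, the same construction on the left gives $y_n<x$ with $\tau(y_n)\asymp n^{2/k}$. Lemma \ref{lemma Delta}, applied to the neighbours $y_j<y_{j+1}$, gives $\vartheta(y_{j+1})-\vartheta(y_j)\asymp j^{-2+2/k}$. Since $k\geq 3$ and $\vartheta$ is continuous, summing over $j\geq n$ yields $\vartheta(x)-\vartheta(y_n)\asymp n^{-1+2/k}$. Both estimates extend to all small $\delta$ by monotonicity.
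\end{proof}

So $\vartheta$ has right derivative $0$ and left derivative $+\infty$ at every rational $x>2$, although it is absolutely continuous.

We turn to large values of $x$. It is shown in \cite{BPT} that $0\leq x-\vartheta(x)\leq4e\pi^2/(3x)$ when $d\geq3$ and $k\geq4d^3/\pi$. The estimate $h+O(h^3)$ for the Tur\'an constant, due to Gorbachev and to Popov (see \cite[Section 1.2]{Revesz}), amounts to $x-\vartheta(x)=O(1/x)$ for all $x$. We identify the term of order $1/x$:

\begin{theorem}\label{thm asymptotic}
Uniformly for $x\geq2$,
\[
\vartheta(x)=x-\frac2x\sum_{n=1}^\infty\frac{\{nx\}(1-\{nx\})}{n^2}+O\Big(\frac1{x^2}\Big).
\]
\end{theorem}

For $x=k/2$ with $k$ odd, the second term is $-\pi^2/(8k)$, in accordance with Lov\'asz's formula for $\vartheta(C_k)$.

\begin{proof}
We may assume that $x\geq8$. By \eqref{log D} and \eqref{D bounds}, we have $e^{|W|}\ll(\Phi_++\Phi_-)^{3/4}$ almost everywhere on $[2,3]$. So the $1$-periodic function $e^{|W|}$ is integrable over a period, by Lemma \ref{lemma majorant}. For $t\geq8$, \eqref{log D} and the inequality $|e^u-1-u|\leq u^2e^{|u|}$ give
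\[
D(t)=1+\frac{4W(t)}t+O\Big(\frac{e^{|W(t)|}}{t^2}\Big).
\]
We integrate from $\fl x$ to $x$. Since $\vartheta(\fl x)=\fl x$, we get
\[
\vartheta(x)=x+\frac4x\int_{\fl x}^xW(t)\,dt+O\Big(\frac1{x^2}\Big).
\]
The series $W$ converges in $L^2(0,1)$, because $\int_0^1\psi(mt)\psi(nt)\,dt=\gcd(m,n)^2/(12mn)$ and $\sum_{m,n}\gcd(m,n)^2/(mn)^2<\infty$. So it can be integrated term by term, and the theorem follows from
\[
\int_{\fl x}^x\psi(nt)\,dt=-\frac{\{nx\}(1-\{nx\})}{2n}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPT} C. Bachoc, A. P\^echer and A. Thi\'ery, {\em On the theta number of powers of cycle graphs}, Combinatorica {\bf 33} (2013), 297--317; arXiv:1103.0444.

\bibitem{BD} S. Bettin and S. Drappeau, {\em Modularity and value distribution of quantum invariants of hyperbolic knots}, arXiv:1905.02045.

\bibitem{BBZ} D. de Boer, P. Buys and J. Zuiddam, {\em The asymptotic spectrum distance, graph limits, and the Shannon capacity}, arXiv:2404.16763.

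\bibitem{Brimkov} V. E. Brimkov, B. Codenotti, V. Crespi and M. Leoncini, {\em On the Lov\'asz number of certain circulant graphs}, Lecture Notes in Comput. Sci. {\bf 1767} (2000), 291--305.

\bibitem{GK} S. Garoufalidis and R. Kashaev, {\em Evaluation of state integrals at rational points}, arXiv:1411.6062.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, {\em The ellipsoid method and its consequences in combinatorial optimization}, Combinatorica {\bf 1} (1981), 169--197.

\bibitem{Ivanov} V. I. Ivanov, {\em On the Tur\'an and Delsarte problems for periodic positive definite functions}, Math. Notes {\bf 80} (2006), 875--880.

\bibitem{IGR} V. I. Ivanov, D. V. Gorbachev and Yu. D. Rudomazina, {\em Some extremal problems for periodic functions with conditions on their values and Fourier coefficients}, Trudy Inst. Mat. i Mekh. UrO RAN {\bf 11} (2005), no. 2, 92--111.

\bibitem{Khinchin} A. Ya. Khinchin, {\em Continued Fractions}, University of Chicago Press, 1964.

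\bibitem{KN} L. Kuipers and H. Niederreiter, {\em Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{KK} N. Kurokawa and S. Koyama, {\em Multiple sine functions}, Forum Math. {\bf 15} (2003), 839--876.

\bibitem{Lee} S. Lee, {\em Discrete sign uncertainty constants and their limits}, arXiv:2612.12000.

\bibitem{Lovasz} L. Lov\'asz, {\em On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory {\bf 25} (1979), 1--7.

\bibitem{Revesz} Sz. Gy. R\'ev\'esz, {\em Tur\'an's extremal problem on locally compact abelian groups}, arXiv:0904.1824.

\bibitem{Wilton} J. R. Wilton, {\em An approximate functional equation with applications to a problem of Diophantine approximation}, J. Reine Angew. Math. {\bf 169} (1933), 219--237.

\bibitem{Zhu} X. Zhu, {\em Circular perfect graphs}, J. Graph Theory {\bf 48} (2005), 186--209.

\end{thebibliography}

\end{document}
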